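\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\title{Sharp spectral gaps for Coulomb gases beyond the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the spectral gaps of the overdamped Langevin dynamics of the quadratically confined Coulomb gas in dimensions $d\ge3$. Becker and Menegaki estimated them up to constants when the effective interaction strength $\Theta_N$ is small. We allow $\Theta_N\le cN/(\log N)^A$. In this range the gap on symmetric functions is exactly that of the center of mass, for every $N$. The labelled gap is asymptotic to the gap of the thermal equilibrium measure, which decays like $\Theta_N^{-2/d}$ with an explicit constant. This asymptotic formula fails when $\Theta_N$ is proportional to $N$, so its range is optimal up to the logarithm. The labelled gap is uniform in $N$ if and only if $\Theta_N$ is bounded.
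\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The model}
Let $d\ge3$, $N\ge2$ and $\chi,\beta_N,\alpha_N>0$. The Coulomb gas on $(\R^d)^N$ is the probability measure
\[
P_N(dx)\propto\exp\Big[-\frac{\beta_N}{N}\sum_i|x_i|^2-\frac{\beta_N\chi}{N^2}\sum_{i<j}|x_i-x_j|^{2-d}\Big]dx .
\]
Its Langevin dynamics at speed $\alpha_N$ is given by the closure from $C_c^\infty$ of the form $\frac{\alpha_N}{\beta_N}\int|\nabla f|^2dP_N$. We write $\lambda_N$ for the labelled spectral gap, taken over all functions, and $\lambda_N^{\rm sym}$ for the gap on permutation-invariant functions. Put
\[
\Theta_N=\frac{N-1}{N}\,\chi\,\Big(\frac{\beta_N}{N}\Big)^{d/2}.
\]
Becker and Menegaki \cite[Theorem 1.1]{BM} proved that $c\,\alpha_N/N\le\lambda_N\le\lambda_N^{\rm sym}\le2\alpha_N/N$, with a non-explicit $c>0$, when $\limsup\Theta_N$ is below a small constant.

To describe the actual values, let $g(x)=|x|^{2-d}/((d-2)|\mathbb S^{d-1}|)$, so that $-\Delta g=\delta_0$. For $\theta>0$ the thermal equilibrium measure $\rho_\theta$ is the minimizer of the strictly convex mean-field free energy; see \cite{Se}. It is a smooth radial probability density with
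\[
\rho_\theta\propto\exp\big[-|x|^2/2-\theta\, g*\rho_\theta\big].
\]
Define
\[
\Lambda(\theta)=\inf_f\frac{\int|\nabla f|^2\rho_\theta}{\Var_{\rho_\theta}f},\qquad
\theta_N=2^{d/2-1}(d-2)|\mathbb S^{d-1}|\frac{N}{N-1}\Theta_N .
\]

\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $A,c,\delta>0$ such that the following holds whenever $N\ge2$ and
\begin{equation}\label{range}
\Theta_N\le \frac{cN}{(\log N)^A}.
\end{equation}
\begin{enumerate}
\item[(i)] $\lambda_N^{\rm sym}=2\alpha_N/N$. The symmetric eigenspace is spanned by the coordinates of the center of mass. All other nonzero symmetric eigenvalues are at least $2(1+\delta)\alpha_N/N$.
\item[(ii)] $\displaystyle\Big|\frac{N\lambda_N}{2\alpha_N\Lambda(\theta_N)}-1\Big|\le\Big(\frac{\Theta_N}{N}\Big)^{1/A}$.
\end{enumerate}
\end{theorem}

Let $\mathsf p_d$ be the first nonzero Neumann eigenvalue of the unit ball of $\R^d$.

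\begin{theorem}\label{thm:second}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] For all parameters, $\lambda_N\le C_d\,\Theta_N^{-2/d}\alpha_N/N$. Moreover $\inf_NN\lambda_N/\alpha_N>0$ if and only if $\sup_N\Theta_N<\infty$.
\item[(ii)] If $\Theta_N\to\infty$ and \eqref{range} holds, then
\begin{equation}\label{asymp}
\lambda_N\sim \mathsf p_d\Big(\frac{2}{(d-2)\Theta_N}\Big)^{2/d}\frac{\alpha_N}{N}.
\end{equation}
\item[(iii)] If $\Theta_N/N$ has a limit in $(0,\infty)$, then \eqref{asymp} is false: the upper limit of the left side divided by the right side is less than $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Bounded $\Theta_N$ is the mean-field regime, and $\Theta_N\asymp N$ corresponds to a fixed microscopic temperature. We expect Theorem \ref{thm:main} to hold for $\Theta_N\le cN$, but we do not prove this. The logarithm is lost in Section \ref{sec:loc}, where configurations must be regular at all places simultaneously.
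\end{remark}

\subsection{Strategy}
Multiplying all positions by $\sqrt{2\beta_N/N}$ turns $P_N$ into
\[
\mu\propto e^{-H},\qquad H(X)=\frac12\sum_i|x_i|^2+b\sum_{i<j}g(x_i-x_j),\qquad b=\frac\theta N,\quad\theta=\theta_N .
\]
It turns the Dirichlet form into $2\alpha_N/N$ times $\cE(F)=\E|\nabla F|^2$, where $\E$ is expectation under $\mu$. We use these variables from now on. The gas fills a ball of radius $R$, where $d|B_R|=\theta$.

For large $\theta$, the other particles can create deep wells for a given particle. One-site estimates that hold for all environments are then too weak. We show instead that low eigenfunctions are concentrated on configurations whose smeared potential is uniformly close to the equilibrium potential. This excludes metastable states. The main tool is the maximum principle, applied first to angular derivatives of the potential and then to its finite differences.

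We combine this with two tensorization inequalities whose constants tend to $1$. On functions orthogonal to the symmetric ones, the first reduces the problem to $\Lambda(\theta)$. On symmetric functions, the second retains the Coulomb energy and reduces the problem to the linearized mean-field operator. That operator has a gap above its translation modes, uniformly in $\theta$. Since the center of mass decouples exactly, this gives the exact value of $\lambda_N^{\rm sym}$.

\subsection{State of the art}
Rosenzweig \cite{Ro} proved a uniform logarithmic Sobolev inequality for the planar mean-field gas at all temperatures. That paper also announces joint work with Delgadino and Gvalani which gives a uniform Poincar\'e inequality for $d\ge3$ at every fixed mean-field temperature. The ``if'' part of Theorem \ref{thm:second}(i) should therefore be credited to them; we do not use their result. Guillin, Liu, Nectoux and Wu \cite{GLNW} obtained explicit uniform inequalities on the torus at small charge. All of these results concern bounded $\Theta_N$ and give bounds on the gap rather than its value.

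Exact symmetric gaps are known in dimension one by convexity \cite{CL}, and for the Ginibre ensemble by complex analysis \cite{Ch,Su}. See also \cite[Proposition 4.17]{BL} for planar gases with $\beta\le2$. We know of no earlier result of this kind for $d\ge3$.

Several ideas below come from earlier work. The ground-state transform with Coulomb poles is from \cite{BM}. The splitting into symmetric and label-dependent parts is used in \cite{Ro}, with transpositions where we use block shuffles \cite{BC}. Proposition \ref{prop:sym} adapts the Bochner method of \cite{KL,BCDP} and the use of positive definiteness in \cite{KKO}. A positivity argument for resampling dynamics is also announced in \cite{Ro}. Our density bounds are versions, for tilted measures, of Thoma's isotropic averaging and maximum principle \cite{T1,T2}. Proposition \ref{prop:mf} is modelled on H\"ormander's $L^2$ estimate. We also use IMS localization and Agmon's weighted estimate.

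\subsection{Notation}
Constants $C,c$ depend only on $d$ unless stated otherwise. We write $\E_i$, $\Var_i$ and $p_i$ for the conditional expectation, variance and density of $x_i$ given its \emph{environment} $x_{-i}$. We put $\|m\|_g^2=\int m\,(g*m)$, and $\avg$ denotes an average. By \cite[Lemma 4.1 and its proof]{BM}, for all $N$ and $b$ the form $\cE$ has discrete spectrum and $0$ is a simple eigenvalue.

Fix a smooth radial probability density $\eta$ that is positive exactly on the open unit ball. Let $\eta_t=t^{-d}\eta(\cdot/t)$ and $g_t=g*\eta_t$. Then $g_t\le g$, with equality outside $B_t$. Set
\[
s=b^{1/(10d)},\qquad \ell=b^{-1/A},\qquad K=\ell^{21}.
\]
For $c$ small, \eqref{range} implies our standing assumption
\begin{equation}\label{standing}
b\le b_0,\qquad \log N\le\ell .
\end{equation}
We first choose $A$ so large that $sK^C\to0$ as $b\to0$, for each of the finitely many exponents $C=C(d)$ that occur. We then choose $b_0=b_0(d)$ small.

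\subsection{Organisation of the paper}
Section \ref{sec:one} contains the one-site estimates, Section \ref{sec:loc} the localization and Section \ref{sec:tens} the tensorization. Section \ref{sec:proof} proves the theorems, except for Theorem \ref{thm:second}(iii), which is proved in Appendix \ref{app}.

\section{Coulomb one-site estimates}\label{sec:one}

\subsection{The thermal equilibrium measure}
Write $\rho=\rho_\theta$, $\Lambda=\Lambda(\theta)$, $w=\theta\rho$ and $U_0=|x|^2/2+g*w$. Then $\Delta U_0=d-w$.

\begin{lemma}\label{lem:w}
For every $\theta>0$, the function $w$ is radially nonincreasing, $w\le d$, and $U_0'(r)/r$ is nondecreasing. Moreover
\[
(r-R)_+\le U_0'(r)\le\min\{r,\;C+d(r-R)_+\},\qquad \rho(0)\asymp(1+R)^{-d},
\]
and $w\ge d-C/t$ on $B_{R-t}$ for $1\le t\le R/2$. Finally $c(1+R)^{-2}\le\Lambda\le1$, and $R^2\Lambda\to\mathsf p_d$ as $\theta\to\infty$.
\end{lemma}

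\begin{proof}
At the maximum of $w$ we have $\Delta U_0\ge0$, so $w\le d$. Gauss's law gives $U_0'(r)=r(1-d^{-1}\avg_{B_r}w)$. This yields both monotonicity claims and $(r-R)_+\le U_0'\le r$, and the estimate for $\rho(0)$ follows. For $R\ge1$ we get
\[
\int_{B_R}(d-w)=\int_{B_R^c}w\le CR^{d-1}.
\]
This gives the lower bound on $w$ and $U_0'(R)\le C$. Since $0\le U_0''\le d$, the remaining bound on $U_0'$ follows.

Linear test functions and $d=\int rU_0'\rho\le\int r^2\rho$ give $\Lambda\le1$. A log-concave probability measure has gap at least a universal constant divided by the trace of its covariance \cite{Bo}. Hence $\Lambda\ge c(1+R)^{-2}$.

Now rescale by $R\to\infty$. The density converges to the uniform density on $B_1$, in $L^1$ and locally uniformly in $B_1$. Smooth test functions give $\limsup R^2\Lambda\le\mathsf p_d$. The reverse bound follows from Rellich's theorem once we know that normalized functions $f$ of bounded energy lose no mass at the boundary. Fix a small $t>0$. For large $R$ the radial density $m$ satisfies $\int_r^\infty m\le Ct\,m(r)$ for $r\ge1-t$. Integration by parts along rays and the trace inequality in $B_{1-t}$ then bound the mass of $f^2$ outside $B_{1-t}$ by $Ct$.
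\end{proof}

\subsection{The linearized gap}
For a function $m$ with $\int m=0$, put $\|m\|_*^2=\int m^2/\rho+\theta\|m\|_g^2$.

\begin{proposition}\label{prop:mf}
There is $\delta_1=\delta_1(d)\in(0,1)$ with the following property, for every $\theta>0$. Let $f\in H^1(\rho)$, $\int m=0$ and $\|m\|_*<\infty$. Put $v=\int\rho\nabla f$ and $z=\int x\,m$. Then
\[
\int fm\le z\cdot v+\sqrt{1-\delta_1}\,\Big(\int|\nabla f|^2\rho-|v|^2\Big)^{1/2}\big(\|m\|_*^2-|z|^2\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The function $m_z=-z\cdot\nabla\rho$ satisfies $m_z/\rho+\theta g*m_z=z\cdot x$. Hence $\|m-m_z\|_*^2=\|m\|_*^2-|z|^2$, and
\[
\int fm=z\cdot v+\int(f-v\cdot x)(m-m_z).
\]
It therefore suffices to show, when $v=0$, that $\sigma^2:=\sup_m(\int fm)^2/\|m\|_*^2\le(1-\delta_1)\int|\nabla f|^2\rho$.

By rotation invariance we may take $f=F(r)Y$ and $m=M(r)Y$, where $Y$ is a normalized spherical harmonic of degree $k$. By density we may take $M\in C_c^\infty(0,\infty)$. Write $\langle\cdot\rangle=\int_0^\infty\cdot\;\rho\, r^{d-1}dr$. We use the identity
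\begin{equation}\label{square}
\langle(\psi'-a\psi)^2\rangle=\big\langle\psi'^2+\big(a^2+a'+\tfrac{d-1}ra-aU_0'\big)\psi^2\big\rangle ,
\end{equation}
whose boundary terms vanish in all cases below.

\emph{Degree $k\ge1$.} Let $j=k+d-2$ and $D=\partial_r+j/r$. Put $J=\rho\psi=r^{k-1}\int_r^\infty t^{1-k}M\,dt$. Then $M=-J'+\frac{k-1}rJ$ and $\int fm=\langle\psi\,DF\rangle$. The function $\Phi=r^{-j}\int_0^rt^jJ\,dt$ satisfies $D\Phi=J$, and
\[
\int\Phi Ym=\int|\nabla(\Phi Y)|^2=\int J^2r^{d-1}dr .
\]
By duality, $\theta\|m\|_g^2\ge\langle w\psi^2\rangle$. Next, $M=-\rho(\psi'-a\psi)$ with $a=U_0'+\frac{k-1}r$. For this $a$ the coefficient in \eqref{square} is
\[
\Delta U_0+\frac{k-1}rU_0'+\frac{(k-1)(k+d-3)}{r^2}\ge d-w .
\]
Thus $\|m\|_*^2\ge d\langle\psi^2\rangle$, and so $d\sigma^2\le\langle(DF)^2\rangle$. Since
\[
F'^2+\frac{kj}{r^2}F^2=\frac k{k+j}(DF)^2+\frac j{k+j}\Big(F'-\frac krF\Big)^2,
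\]
we obtain
\begin{equation}\label{sector}
\int|\nabla f|^2\rho\ge\frac{dk}{2k+d-2}\,\sigma^2+\frac12\Big\langle\Big(F'-\frac krF\Big)^2\Big\rangle .
\end{equation}
For $k\ge2$ the first coefficient is at least $6/5$, which suffices.

For $k=1$ write $F=rq$. As $v=0$, subtracting a linear function from $f$ cannot decrease its energy. So $\int|\nabla f|^2\rho\le C\inf_{q_0\in\R}\langle(q-q_0)^2+r^2q'^2\rangle$. In the variable $t=\log r$, the measure $\rho r^{d-1}dr$ has logarithmic derivative $d-rU_0'$, and $e^{-2t}rU_0'$ is nondecreasing. This measure is therefore log-concave. It decays at a fixed exponential rate beyond distance $1$ from its mode, so its variance is bounded. By \cite{Bo}, $\int|\nabla f|^2\rho\le C\langle r^2q'^2\rangle$. The last term of \eqref{sector} now gives the required gain.

\emph{Degree $0$.} Write $M=-J'-\frac{d-1}rJ$ with $J=\rho\psi\in C_c^\infty(0,\infty)$. Then $\int fm=\langle\psi F'\rangle$ and $\theta\|m\|_g^2=\langle w\psi^2\rangle$. Apply \eqref{square} first with $a=U_0'-\frac{d-1}r$ and then with $a=1/r$:
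\[
\|m\|_*^2=\big\langle\psi'^2+\big(\tfrac{d-1}{r^2}+U_0''+w\big)\psi^2\big\rangle\ge\big\langle(U_0'/r+U_0''+w)\psi^2\big\rangle .
\]
The last coefficient equals $d-(d-2)U_0'/r\ge2$. So $2\sigma^2\le\int|\nabla f|^2\rho$.
\end{proof}

\subsection{Ground-state transform and removal of the poles}
Let $\Phi$ be a smooth function plus finitely many positive Coulomb poles. Then $e^{-\Phi}$ vanishes to infinite order at the poles, so integration by parts produces no terms there. For compactly supported Lipschitz $f$ and $\psi=fe^{-\Phi/2}$,
\begin{equation}\label{gs}
\int|\nabla\psi|^2+\tfrac14|\nabla\Phi|^2\psi^2=\int\big(|\nabla f|^2+\tfrac12f^2\Delta\Phi\big)e^{-\Phi},
\end{equation}
where $\Delta\Phi$ is computed off the poles.

Suppose that the smooth part is $|x|^2/2$, and let $p\propto e^{-\Phi}$ be a probability density. Then $\eta*\Phi\le\Phi+C$, so Jensen's inequality gives
\begin{equation}\label{pbound}
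p\le C\eta*p\le C .
\end{equation}
For $0\le\zeta\in C_c^\infty$, two integrations by parts and $2f\nabla f\cdot\nabla\Phi-f^2|\nabla\Phi|^2\le|\nabla f|^2$ give
\begin{equation}\label{subh}
\int(-\Delta\zeta-d\zeta)f^2p\le\int\big(\zeta|\nabla f|^2+2|f||\nabla f||\nabla\zeta|\big)p .
\end{equation}
We also need a form of the Poincar\'e inequality. If $B$ is a ball of radius $t$ and $E\subset B$ has $|E|\ge|B|/2$, then
\begin{equation}\label{half}
\int_B\psi^2\le C\int_E\psi^2+Ct^2\int_B|\nabla\psi|^2 .
\end{equation}

Given poles $y_j$, put $n=b\sum_j\eta_s(\cdot-y_j)$ and $\phi=b\sum_j(g-g_s)(\cdot-y_j)\ge0$. Off the poles, $\Delta\phi=n$. On every ball $B$ of radius comparable to $s$,
\begin{equation}\label{phi}
\avg_B(\phi+s|\nabla\phi|)\le Cs^2\|n\|_\infty .
\end{equation}
The next lemma removes the factor $e^{-\phi}$ with almost no loss of energy.

\begin{lemma}\label{lem:poles}
Suppose that the poles lie in $B_{R'}$ and that $n\le CK$. Let $a=e^{-\phi}$. Let $\omega>0$ be integrable, with $|\nabla\log\omega|\le CK$ on $B_{R'+4}$. Let $f$ be bounded and Lipschitz, and put $\cD=\int|\nabla f|^2a\omega$. Then there is a bounded Lipschitz function $\tilde f$ with
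\begin{gather*}
\int|\nabla\tilde f|^2\omega\le(1+CKs)\cD,\qquad\int(f-\tilde f)^2a\omega\le Cs^2\cD,\\
\Big|\int(\nabla\tilde f-a\nabla f)\omega\Big|\le CKs\Big(\cD\int\omega\Big)^{1/2}.
\end{gather*}
Moreover
\begin{equation}\label{holes}
\int(1-a)f^2\omega\le CKs^2\int(f^2+|\nabla f|^2)\omega .
\end{equation}
\end{lemma}

\begin{proof}
On balls of radius comparable to $s$ we have
\[
\avg(1-a)\le CKs^2,\qquad \avg (a|\nabla\phi|^2)\le CK .
\]
The first bound follows from \eqref{phi}. The second follows by testing $a|\nabla\phi|^2=\Delta(a-1)+an$ against a cutoff. The first bound and the Poincar\'e inequality on such balls give \eqref{holes}.

\emph{Step 1: local variances.} For $B=B(x,s)$ let $V(x)=\inf_{t\in\R}\avg_Ba(f-t)^2$. Let $V_2(x)$ be the same quantity on $2B$, and let $D(x)=\avg_{2B}a|\nabla f|^2$. Subtract a constant so that $\int_{2B}af=0$, and put $\psi=\sqrt a f$. Norms are averaged over $B$. Sobolev's inequality and \eqref{gs}, with a cutoff, give
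\[
\|\psi\|_{2d/(d-2)}^2\le C(s^2D+V_2).
\]
We have $|\psi|\le|af|+(1-\sqrt a)|\psi|$. The $L^1$ Poincar\'e inequality for $af$ on $2B$ and Cauchy--Schwarz therefore give $\|\psi\|_1^2\le Cs^2(D+KV_2)$. By interpolation, for every $\eps>0$,
\[
V\le(\eps+C_\eps Ks^2)V_2+C_\eps s^2D .
\]
Cover $2B$ by overlapping balls $B(x+sz_k,s)$, with finitely many fixed $z_k\in B_2$. On the overlaps of neighbouring balls, $a$ has average at least $1/2$. Comparing the optimal constants there gives $V_2(x)\le C\sum_kV(x+sz_k)$. Outside $B_{R'+1}$ we have $a=1$ on $B$, so $V\le Cs^2D$. Integrate against $\omega$, fix $\eps$ small and absorb. This gives
\begin{equation}\label{V}
\int_{B_{R'+3}}V\omega\le Cs^2\cD .
\end{equation}

\emph{Step 2: smoothing.} Let $\bar f=\eta_s*(af)/\eta_s*a$. Then $\int\eta_s(x-y)a(y)(f(y)-\bar f(x))^2dy\le CV(x)$, and
\[
(\eta_s*a)\nabla\bar f(x)=\eta_s*(a\nabla f)(x)-\int\eta_s(x-y)\big(f(y)-\bar f(x)\big)(a\nabla\phi)(y)\,dy .
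\]
Hence $|\nabla\bar f-\eta_s*(a\nabla f)|\le CKs^2D^{1/2}+C(KV)^{1/2}$. Write $f(y)-\bar f(y)=(f(y)-\bar f(x))+(\bar f(x)-\bar f(y))$ and average against $\eta_s(x-y)\,dx$. With \eqref{V}, this gives $\int_{B_{R'+2}}(f-\bar f)^2a\omega\le Cs^2\cD$.

Take a smooth cutoff $\xi$ between $B_{R'+1}$ and $B_{R'+2}$, and set $\tilde f=f+\xi(\bar f-f)$. Since $a=1$ wherever $\xi\ne1$,
\[
\nabla\tilde f=(1-\xi)a\nabla f+\xi\,\eta_s*(a\nabla f)+e,\qquad\|e\|_{L^2(\omega)}\le CKs\,\cD^{1/2}.
\]
The remaining claims follow from Jensen's inequality and $|\eta_s*(\xi\omega)-\xi\omega|\le CKs\,\omega$.
\end{proof}

\section{Localization of low-energy states}\label{sec:loc}

For a configuration $X$ put
\[
n=b\sum_i\eta_s(\cdot-x_i),\qquad\bar n=\|n\|_\infty,\qquad U=|x|^2/2+g*n,\qquad\varphi=U-U_0,
\]
and
\[
S(X)=\max\Big\{K\|\varphi\|_\infty,\ \frac{\bar n}K,\ \max_i\frac{|x_i|-R}K\Big\}.
\]
A superscript $i$ means that particle $i$ is omitted. A ball of radius $t\ge s$ contains at most $C\bar nt^d/b$ particles. Summing over dyadic shells and using \eqref{standing}, we get
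\begin{equation}\label{lip}
b\sum_j|\nabla^2g_s(x-x_j)|\le C(1+\bar n)\ell,\qquad|\nabla_Xn(x)|^2+|\nabla_XU(x)|^2\le b^{1/2}\bar n .
\end{equation}
In particular $|\nabla S|\le1/K$ a.e.\ on $\{S\le5\}$, and the same holds for $S^i$.

\begin{proposition}\label{prop:loc}
Let $F$ be a normalized eigenfunction of $\cE$ with eigenvalue $\lambda\le2$. Then $\E[F^2\one_{S\ge2}]\le Ce^{-2K}$. There is a Lipschitz function $F_*$ supported in $\{S\le3\}$ with
\[
\E(F-F_*)^2+\cE(F-F_*)\le e^{-K}.
\]
If $F$ is symmetric, or orthogonal to all symmetric functions, then so is $F_*$.
\end{proposition}

We prove this after two deterministic lemmas and a maximal inequality.

\subsection{Stability of the equilibrium}

\begin{lemma}\label{lem:rough}
Let $\ell^{20}\le M\le e^{C\ell}$ and $T=M\ell^{-3}$. Suppose that $\bar n\le M$ and that $|\nabla U(x_i)|\le T$ for all $i$. Then
\[
\operatorname{supp}n\subset B_{R+CT\ell},\qquad|\nabla U(x)|\le CT\ell+d(|x|-R)_+,\qquad\sup_x\int_{B(x,3)}n\le CT\ell .
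\]
\end{lemma}

\begin{proof}
By \eqref{lip}, $|\nabla U|\le2T$ within distance $s$ of $\operatorname{supp}n$. Let $R_+=\max_i|x_i|+s$. Since $|x_i|\le T+CNs^{1-d}$, we have $\log(R_+/s)\le C\ell$.

Let $\Omega$ be a generator of rotations in a coordinate plane. The function $\Omega U=\Omega(g*n)$ is harmonic off $\operatorname{supp}n$ and vanishes at infinity. So $|\Omega U|\le2TR_+$ everywhere. For $r\ge R_+$, the harmonic function $h=g*n-\theta g$ has zero spherical means and $\Omega h=\Omega U$. Hence $|h|\le CTR_+$, and $|\nabla h|\le CT$ on $\{r=2R_+\}$. For $R_+<r\le2R_+$, the gradient estimate for the harmonic functions $\Omega h$ gives
\[
|\partial_r(r^{d-1}\partial_rh)|=r^{d-3}\Big|\sum_\Omega\Omega^2h\Big|\le\frac{CTR_+^{d-1}}{r-R_+}.
\]
Integrating, we find $|\nabla h|\le CT\ell$ on the sphere of radius $R_1=R_++s$. By the maximum principle this also holds outside that sphere.

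Thus $\nabla U=(r-R^dr^{1-d})x/r+O(T\ell)$ for $r\ge R_1$. At some point with $r=R_1$ we have $|\nabla U|\le2T$. It follows that
\[
|R_1-R|\le|R_1-R^dR_1^{1-d}|\le CT\ell .
\]
This proves the first claim, and the second for $r\ge R_1$. Inside $B_{R_1}$ the second follows from the maximum principle, because $\nabla U$ is harmonic off $\operatorname{supp}n$. Gauss's law gives the third.
\end{proof}

\begin{lemma}\label{lem:fine}
Suppose that
\begin{equation}\label{rough}
\bar n\le K,\qquad\operatorname{supp}n\subset B_{R+K},\qquad|\nabla U(x)|\le K+d(|x|-R)_+ .
\end{equation}
Suppose also that every closed ball $D\subset\overline B_{R+3K}$ with $\osc_DU\le1$ satisfies
\begin{equation}\label{boltz}
|n(x)-n(y)e^{U(y)-U(x)}|\le\eps:=s^{1/2}\qquad(x,y\in D).
\end{equation}
Then $S\le1$.
\end{lemma}

\begin{proof}
We must show that $\|\varphi\|_\infty\le1/K$. Since $\|\varphi\|_\infty\le CK\theta^{2/d}$, we may assume $\theta\ge K^{-2d}$. Put $B'=B_{R+2K}$ and $L=K^{2d+10}$.

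\emph{Step 1: a barrier.} There is $\psi$ with $0\le\psi\le K^7$ and $(-\Delta+n)\psi\ge\one_{B'}$. If $R\le K^3$, take $\psi=g*\one_{B'}$. Otherwise, Gauss's law shows that $n$ has average at least $1$ on every ball of radius $K^2/2$ inside $B_R$. So $n'=\eta_{4K^2}*n\ge c$ on $B'$. As $|g*(n'-n)|\le CK^5$, we can take $\psi=C(K^6+g*(n'-n))$.

\emph{Step 2: approximate convexity.} For $|h|\le K^{-2}$ let $P_h=U(\cdot+h)-U$, so that $-\Delta P_h=n(\cdot+h)-n$. By \eqref{rough}, the relation \eqref{boltz} applies to balls of radius $K^{-2}$ centered in $B'$. Together with $e^{-t}\ge1-t$, it gives
\begin{equation}\label{Ph}
(-\Delta+n)P_h\ge-\eps\one_{B'} .
\end{equation}
At infinity $P_h+P_{-h}\to|h|^2$. The maximum principle therefore gives $P_h+P_{-h}\ge-2\eps K^7$.

Divide a segment in $B'$ of length at most $10L$ into at most $CLK^2$ equal steps of length at most $K^{-2}$. Along the division points, $U$ is convex up to an error $C\eps K^{11}L^2\ll1$. Hence, if $x,y\in B'$, $|x-y|\le10L$ and $U(y)\le U(x)+1$, then $U\le U(x)+2$ at all division points. Summing the increments of $ne^U$ with \eqref{boltz}, we get for such $x,y$
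\begin{equation}\label{chain}
|n(x)-n(y)e^{U(y)-U(x)}|\le C\eps LK^2 .
\end{equation}

\emph{Step 3: a single chemical potential.} We claim that for some $\gamma\ge0$,
\begin{equation}\label{global}
|n-\gamma we^{-\varphi}|\le\eps_2:=CK^{11}L^{-2}\quad\text{on }B'.
\end{equation}
Note that $we^{-\varphi}$ is a constant multiple of $e^{-U}$. If $R\le3L$, apply \eqref{chain} with $y$ a minimum point of $U$ on $\overline{B'}$.

Let $R>3L$ and $x_0\in B_{R-L}$. By \eqref{Ph}, the function
\[
P_h+L^{-2}(|x-x_0|^2+2d\psi)+\eps\psi
\]
is a supersolution of $-\Delta+n$ in $B(x_0,L)$. It is nonnegative on the boundary, so $P_h(x_0)\ge-\eps_1$ with $\eps_1=CK^7L^{-2}$. Applying this also at $x_0+h$ with $-h$, we get $|P_h|\le\eps_1$ on $B_{R-2L}$. Test $\Delta U=d-n$ against translates of $\eta_{K^{-2}}$ and use \eqref{boltz}. This gives $|n-d|\le CK^4\eps_1$ on $B_{R-2L}$.

Now apply \eqref{boltz} to $D=\overline B_t$ with $t\le R-2L$. It shows that $\osc_{B_t}U\le1$ implies $\osc_{B_t}U\le CK^4\eps_1$. By continuity in $t$, the latter bound holds for $t=R-2L$. This proves \eqref{global} on $B_{R-2L}$.

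For any other $x\in B'$, let $y$ be the point on the same ray with $|y|=R-3L$. The first increment of $U$ from $y$ towards $x$ is at least $-\eps_1$, and $LK^2\eps_1\ll1$. Approximate convexity gives $U(x)\ge U(y)-1$. So \eqref{chain} extends \eqref{global} to $x$.

\emph{Step 4: comparison with $w$.} Let $r_1=(R-K)_+$. By Lemma \ref{lem:w}, $w\ge cK^{-3d}$ on $B_{r_1+1}$. Define
\[
\sigma=\one_{B'\setminus B_{r_1+1}}-c_1\one_{B_{r_1+1}\setminus B_{r_1}},
\]
where $c_1\le CK^d$ is chosen so that $\int\sigma=0$. Then $|g*\sigma|\le CK^{d+2}$. Let $w_1$ be $w\one_{B'}$ rescaled to mass $\theta$. By Lemma \ref{lem:w} and \eqref{standing}, $w_1$ differs from $w$ by at most $e^{-K}$ in $L^1\cap L^\infty$. Put
\[
Y_\pm=g*(n-w_1\mp3\eps_2\sigma),\qquad \eps_3=CK^{4d}\eps_2\le CK^{-9}.
\]
Then $|Y_\pm-\varphi|\le\eps_3$, and \eqref{global} gives
\[
\Delta Y_+\ge w(1-\gamma e^{-\varphi}-\eps_3),\qquad\Delta Y_-\le w(1-\gamma e^{-\varphi}+\eps_3)\qquad\text{on }B'.
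\]
Outside $B'$ both functions are harmonic, vanish at infinity and have zero spherical means. They therefore attain their global extrema in $\overline{B'}$. By the strong maximum principle, $\gamma e^{-\varphi}\ge1-\eps_3$ at such a maximum of $Y_+$, and $\gamma e^{-\varphi}\le1+\eps_3$ at such a minimum of $Y_-$. Thus $\osc\varphi\le C\eps_3$. Since $\varphi$ vanishes at infinity, the lemma follows.
\end{proof}

\subsection{From form bounds to configurations}
Call $u$ a \emph{state} if it is Lipschitz, compactly supported and $\E u^2=1$. We use the IMS formula: if $\sum\zeta_k^2=1$, then $\sum\cE(\zeta_ku)=\cE(u)+\E[u^2\sum|\nabla\zeta_k|^2]$.

\begin{lemma}\label{lem:max}
Let $u$ be a state. Let $W_1,\dots,W_J$ be locally Lipschitz, with $|\nabla W_k|\le L_0$ a.e.\ on $\{u\ne0\}$. Suppose that $\E[v^2W_k]\le a_1\E v^2+a_2\cE(v)$ for all $k$ and all $v=\zeta u$ with $\zeta$ locally Lipschitz. Then for $t>0$,
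\[
\E[u^2\max_kW_k]\le a_1+t^{-1}\log J+a_2\big(\cE(u)+t^2L_0^2\big).
\]
\end{lemma}

\begin{proof}
Take $\zeta_k^2=e^{tW_k}/\sum_je^{tW_j}$. Then $\sum\zeta_k^2W_k\ge\max W_k-t^{-1}\log J$ and $\sum|\nabla\zeta_k|^2\le t^2L_0^2$. Sum the hypothesis over $v=\zeta_ku$.
\end{proof}

\begin{lemma}\label{lem:state}
A state $u$ with $\cE(u)\le8$ cannot vanish identically on $\{S\le1\}$.
\end{lemma}

\begin{proof}
We shrink $\{u\neq0\}$ twice, and then find in it a configuration to which Lemma \ref{lem:fine} applies.

\emph{Step 1: fixing the size of the density.} By \eqref{lip}, the function $\log\max(\bar n,\ell^{20})$ is $1$-Lipschitz. Apply the IMS formula to a partition of unity in this variable, and normalize a piece with the smallest Rayleigh quotient. We may thus assume that $\cE(u)\le C$ and that, for some number $M\le e^{C\ell}$,
\begin{equation}\label{dyadic}
M/10\le\max(\bar n,\ell^{20})\le M\quad\text{on }\{u\ne0\}.
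\end{equation}

\emph{Step 2: forces.} Let $T=M\ell^{-3}\ge\ell^{17}$ and $W_i=\min(1,|\nabla U(x_i)|/T)$. Note that $\nabla U(x_i)=\nabla U^i(x_i)$. By \eqref{lip}, $|\nabla W_i|\le C\ell^4$ on $\{u\ne0\}$.

Fix an environment in which $u\not\equiv0$. Then $n^i\le M$ and $p_i\propto e^{-U^i-\phi}$. Suppose that a ball of radius $s$ contains a point where $|\nabla U^i|\ge T/10$. By \eqref{phi} and \eqref{lip}, $|\nabla(U^i+\phi)|\ge T/20$ on half of that ball. Sum \eqref{half} over a cover by such balls with bounded overlap, and use \eqref{gs}. For $v=\zeta u$ this gives
\[
\E[v^2W_i]\le\tfrac1{10}\E v^2+C(T^{-2}+s^2)\big(\E v^2+\cE(v)\big).
\]
Lemma \ref{lem:max} with $t=\ell^2$ yields $\E[u^2\max W_i]\le1/4$. Replace $u$ by $(1-\max W_i)u$, normalized. Now $\cE(u)\le C\ell^8$, and Lemma \ref{lem:rough} applies on $\{u\ne0\}$.

\emph{Step 3: the density is bounded.} Let $\zeta_0$ be $g+|x|^{5/2-d}$ times a smooth cutoff supported in $B_1$ and equal to $1$ near $0$. Since $-\Delta|x|^{5/2-d}=c|x|^{1/2-d}$, we have $(-\Delta-d)\zeta_0\ge\delta_0-C\one_{B_1}$. Apply \eqref{subh} to each particle with the function $(\eta_s*\zeta_0)(\cdot-x)$. This function is at most $Cs^{2-d}$, and its gradient is at most $Cs^{1-d}$. By Young's inequality and Lemma \ref{lem:rough},
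\[
\E[v^2n(x)]\le C\,\E\Big[v^2\int_{B(x,3)}n\Big]+Cbs^{2-2d}\cE(v)\le CM\ell^{-2}\,\E v^2+b^{1/2}\cE(v).
\]
Let $x$ range over a $cs$-net of $B_{R+CT\ell}$, which has at most $e^{C\ell}$ points. Since $|\nabla n|\le C\bar n/s$, the maximum of $n$ on the net is at least $\bar n/2$. Lemma \ref{lem:max} with $t=1$ gives $\E[u^2\bar n]<M/10$. By \eqref{dyadic}, this forces $M\le10\ell^{20}$. Hence \eqref{rough} holds on $\{u\ne0\}$.

\emph{Step 4: the Boltzmann relation.} Let $\tau$ be a Lipschitz cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a closed ball $D\subset\overline B_{R+3K}$ and $x,y\in D$, put
\[
W=\tau(\osc_DU)\big(n(x)-n(y)e^{U(y)-U(x)}\big).
\]
On $\{u\neq0\}$ we have $|\nabla_XW|\le1$ by \eqref{lip}. As $|U-U^i|\le s$, we also have there
\begin{equation}\label{Wsum}
W=b\sum_i\tau(\osc_DU^i)\big(\eta_s(x_i-x)-\eta_s(x_i-y)e^{U^i(y)-U^i(x)}\big)+O(Ks).
\end{equation}

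Fix an environment in which $u\not\equiv0$ and $\osc_DU^i\le2$. Write $p_i=a\omega$ with $\omega\propto e^{-U^i}$, and apply Lemma \ref{lem:poles} to $f=v(\cdot,x_{-i})$. Let $I_x=\int\eta_s(\cdot-x)f^2p_i$ and $c_x=\eta_s*\tilde f(x)$. That lemma and the Poincar\'e inequality on $B(x,s)$ give
\[
\big|I_x^{1/2}-\omega(x)^{1/2}|c_x|\big|\le CKsI_x^{1/2}+Cs^{1-d/2}\cD^{1/2}.
\]
The values of $\omega$ on the $s$-neighbourhood of $D$ are comparable. The Sobolev--Poincar\'e inequality on a ball has a constant independent of the radius. Therefore $\omega(x)^{1/2}|c_x-c_y|\le Cs^{1-d/2}\cD^{1/2}$. Combining these bounds,
\[
|I_x-I_y\,\omega(x)/\omega(y)|\le CKs(I_x+I_y)+Cs^{1-d}\cD .
\]
With \eqref{Wsum}, this yields $|\E[v^2W]|\le CK^2s\,\E v^2+b^{1/2}\cE(v)$.

On $\{u\ne0\}$, $W$ is $CK/s$-Lipschitz in $x$, $y$ and the center and radius of $D$. Apply Lemma \ref{lem:max} with $t=\ell/s$ to the functions $\pm W$, indexed by an $s^2$-net of these parameters. We get $\E[u^2\sup_{D,x,y}|W|]\le CK^2s<s^{1/2}$. So some configuration in $\{u\ne0\}$ satisfies \eqref{boltz}. By Lemma \ref{lem:fine}, it has $S\le1$.
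\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
For bounded Lipschitz $\zeta$, the eigenvalue equation gives
\begin{equation}\label{agmon}
\cE(\zeta F)=\lambda\E[\zeta^2F^2]+\E[|\nabla\zeta|^2F^2].
\end{equation}
Take $\zeta=\exp(K(\min(S,3)-1)_+)-1$, so that $|\nabla\zeta|\le\zeta+1$. By Lemma \ref{lem:state} and density, $\cE(\zeta F)\ge8\E[\zeta^2F^2]$. Hence $\E[\zeta^2F^2]\le1/2$, which gives the first claim.

Now take for $\zeta$ a cutoff in $S$ that equals $0$ for $S\le2$ and $1$ for $S\ge3$. By \eqref{agmon}, the squared form norm of $\zeta F$ is at most $Ce^{-2K}$. Let $F_*$ be $1-\zeta$ times a sufficiently close $C_c^\infty$ approximation of $F$ of the same symmetry type.
\end{proof}

\section{Resampling one particle and tensorization}\label{sec:tens}

Condition on $x_3,\dots,x_N$. Let $q$ be the probability density of one particle in the field of the trap and of these $N-2$ particles. Put $k=1-e^{-bg}\le\min(1,bg)$. The pair $(x_1,x_2)$ has density $Z^{-1}q(x_1)q(x_2)(1-k(x_1-x_2))$ and marginal $\pi=Z^{-1}q\,(1-k*q)$. By \eqref{pbound}, $k*q\le Cb$, so $1-Cb\le Z\le1$.

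On functions of $\pi$-mean zero, let $P$ be the self-adjoint operator $Pf(x_2)=\E_1f(x_1)$, and let $Q=-P$. For such $f$,
\begin{equation}\label{Q}
Z\langle f,Qf\rangle_\pi=\int fq\;k*(fq)-\Big(\int fq\Big)^2,\qquad\int fq=\int fq\;k*q .
\end{equation}
Schur's test gives $\|Q\|\le Cb$, for all positions of the other particles.

\subsection{Label-dependent functions}

\begin{proposition}\label{prop:label}
If $F$ is orthogonal to all symmetric functions, then
\[
\E F^2\le(1+C\sqrt b)\sum_i\E\Var_iF .
\]
\end{proposition}

\begin{proof}
Let $T_i=1-\E_i$. The bound on $Q$ shows that $T_i+T_j\ge1-Cb$ on the orthogonal complement of its kernel. Hence $T_iT_j+T_jT_i\ge-Cb(T_i+T_j)$. For a set $I$ of $m$ labels, summing over pairs gives $(\sum_IT_i)^2\ge(1-Cmb)\sum_IT_i$. Therefore
\begin{equation}\label{block}
(1-Cmb)\,\E\Var(F\mid X_{I^c})\le\sum_{i\in I}\E\Var_iF .
\end{equation}

Let $\Pi_I$ average over the permutations of $I$. For $|I|=j\ge3$, the operator $\avg_{i\in I}\Pi_{I\setminus\{i\}}$ is central in the group algebra. It equals $1/(j-1)$ on the standard representation and $0$ on the other nontrivial irreducible ones. So
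\[
\|F-\Pi_IF\|^2\le\frac{j-1}{j-2}\avg_{i\in I}\|F-\Pi_{I\setminus\{i\}}F\|^2 .
\]
Iterating from $j=N$, we get
\[
\E F^2\le\frac{N-1}{m-1}\avg_{|I|=m}\|F-\Pi_IF\|^2\le\frac{N-1}{m-1}\avg_{|I|=m}\E\Var(F\mid X_{I^c}).
\]
Insert \eqref{block} with $m=\min(N,\lceil b^{-1/2}\rceil)$.
\end{proof}

\subsection{Symmetric functions}
Let $V=|x|^2/2+b\sum_ig_1(\cdot-x_i)$ and $\hat r=\theta e^{-V}/\int e^{-V}$. Let $\Phi$ be the unsmeared potential with one or two particles omitted. Then $\Phi\ge V-C$ and $\eta*\Phi\le V+C$. So $e^{-\Phi}\le Ce^{-V}\le C\eta*e^{-\Phi}$, and the normalizing constants are comparable. Together with $\eta*V\le V+C$, this gives
\begin{equation}\label{rhat}
\theta q\le C\hat r,\qquad\hat r\le C\theta\,\eta*p_j,\qquad\hat r\le C\eta*\hat r .
\end{equation}
Keeping the pole at $x_1$ in the lower bound for $\Phi$, we also get
\begin{equation}\label{contact}
\theta p_j\le C\hat r\,e^{-bg(\cdot-x_1)}\qquad(j\ne1).
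\end{equation}
These bounds and the next lemma do not use \eqref{standing}. Their constants depend only on $d$ and an upper bound for $b$.

\begin{lemma}\label{lem:dens}
Let $J$ be a set of at least $N/2$ labels, and let $\E^J$ be conditional expectation given $X_{J^c}$. For all $x\in\R^d$ and all square-integrable $u$,
\[
\E^J[u^2\hat r(x)]\le CA_0,\qquad A_0:=\E^J\Big[u^2+b\sum_{j\in J}\Var_ju\Big].
\]
\end{lemma}

\begin{proof}
Put $\tau=\hat r(x)/(1+\hat r(x))$, $y(x)=\E^J[u^2\hat r(x)]$ and $m(x)=\E^J[u^2\log(1+\hat r(x))]$. Let $n_1=b\sum_i\eta(\cdot-x_i)$. Let $X^j$ be $X$ with $x_j$ resampled to $x_j'$; this changes $\tau$ by a bounded factor. Use \eqref{rhat}, $\hat r\le1+\tau\hat r$ and $u(X)^2\le2u(X^j)^2+2(u(X)-u(X^j))^2$. They give
\[
y(x)\le A_0+Cb\sum_{j\in J}\E^J[u(X)^2\tau\,\eta(x-x_j')]\le CA_0+C\,\E^J[u^2\tau n_1(x)] .
\]
Since $\Delta\log(1+\hat r)\ge\tau(n_1-d)$, it follows that $y\le C\Delta m+CA_0$. The function $m$ is smooth, nonnegative and vanishes at infinity. At its maximum, $m\le y\le CA_0$. Finally $y\le C\eta*y\le C\|m\|_\infty+CA_0$.
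\end{proof}

Let $\cG=\sum_i(1-\E_i)$. For symmetric $G\in L^2(\mu)$ put $h=G-\E_1G$, $\bar h=\E_2h$ and $h'=h-\bar h$.

\begin{proposition}\label{prop:sym}
With $\eps=b^{1/(3d)}$,
\[
N\E h^2+N(N-1)\,\E\big[h'^2+b\|\bar hq\|_g^2\big]\le(1+C\eps)\,\E(\cG G)^2 .
\]
In particular, $\cG$ is invertible on symmetric functions of mean zero.
\end{proposition}

\begin{proof}
Given $x_3,\dots,x_N$, write $G=\mathrm{const}+G_0(x_1)+G_0(x_2)+G^\perp$, where $G_0$ is centered and $\E_1G^\perp=\E_2G^\perp=0$. Then $h=G_0(x_1)-PG_0(x_2)+G^\perp$ and $\bar h=(1-P^2)G_0$. The conditional expectations of $h\,(G-\E_2G)$ and of $h'^2$ are, respectively,
\[
\|G^\perp\|^2-\langle G_0,P(1-P^2)G_0\rangle_\pi\quad\text{and}\quad\|G^\perp\|^2+\langle G_0,P^2(1-P^2)G_0\rangle_\pi .
\]
Expanding the square, we obtain
\begin{equation}\label{bochner}
\E(\cG G)^2=N\E h^2+N(N-1)\,\E\big[h'^2+\langle\bar h,Q(1+Q)^{-1}\bar h\rangle_\pi\big].
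\end{equation}

The function $\varrho=-\Delta(1-e^{-g})=|\nabla g|^2e^{-g}$ is a radial probability density with a finite moment of order $1/2$. So $\hat\varrho(\xi)\ge1-C|\xi|^{1/2}\ge1-\eps-C\eps^{-3}|\xi|^2$. By scaling,
\[
\hat k(\xi)=b|\xi|^{-2}\hat\varrho(b^{1/(d-2)}\xi)\ge(1-\eps)b|\xi|^{-2}-b\eps .
\]
Hence the quadratic form $B(f)=\int fq\;k*(fq)+b\eps\int f^2q^2$ satisfies $B(f)\ge(1-\eps)b\|fq\|_g^2\ge0$. Also $B(1)\le Cb$. For centered $f$, Cauchy--Schwarz in the second identity of \eqref{Q} gives $(\int fq)^2\le CbB(f)+Cb^2\eps^2\int f^2q^2$.

Let $\Xi\ge0$ be the operator with form $2b\eps Z^{-1}\int f^2q^2$. By \eqref{Q}, $Q+\Xi\ge(1-Cb)B\ge0$ as forms. Both $Q+\Xi$ and $\Xi$ have norm at most $Cb$, so
\[
Q^2\le2(Q+\Xi)^2+2\Xi^2\le Cb(Q+\Xi)+Cb\,\Xi .
\]
Therefore $Q(1+Q)^{-1}\ge Q-2Q^2\ge(1-Cb)B-2\Xi$.

It remains to bound the contribution of $\Xi$ to \eqref{bochner}. Use Jensen's inequality, \eqref{rhat}, and Lemma \ref{lem:dens} with $J=\{2,\dots,N\}$ and $x=x_1$:
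\[
N(N-1)\E\langle\bar h,\Xi\bar h\rangle_\pi\le C\eps N\,\E[h^2\hat r(x_1)]\le C\eps N\big(\E h^2+b(N-1)\E h'^2\big).
\]
This is absorbed by the other terms of \eqref{bochner}. Invertibility follows because $N\E h^2=\E[G\,\cG G]$ and the kernel of $\cG$ consists of the constants.
\end{proof}

\section{Many-particle proof}\label{sec:proof}

Call the environment $x_{-i}$ \emph{good} if $S^i\le4$. Since $S^i\le S+1$, all environments of a configuration with $S\le3$ are good. In a good environment, Lemma \ref{lem:poles} applies with $\omega=\rho$, and \eqref{holes} with $f=1$ gives
\begin{equation}\label{good}
p_i=(1+O(1/K))\,a\rho .
\end{equation}
If $x_{-1}$ is good, the potential defining $q$ is at least $U_0-5/K$, and its normalizing constant is at least that of $p_1$. Hence $q\le C\rho$.

\subsection{The unlabelled gap}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The vector $N^{-1/2}\sum x_i$ is a standard Gaussian, independent of the relative coordinates, and the form $\cE$ splits accordingly. The Gaussian factor has spectrum $\{0,1,2,\dots\}$. So let $F$ be a normalized, nonconstant, symmetric and translation-invariant eigenfunction, with eigenvalue $\lambda\le2$. It suffices to show that
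\[
\liminf\lambda\ge(1-\delta_1/2)^{-1}
\]
along every sequence that satisfies \eqref{standing} and has $b\to0$. Passing to subsequences, we may assume that $N$ is constant or tends to infinity.

\emph{Fixed $N$.} Let $\Psi$ be $F$ times the square root of the density of $\mu$. Summing \eqref{gs} over the particles and taking the closure gives
\[
\int|\nabla\Psi|^2+\tfrac14|\nabla H|^2\Psi^2=\lambda+dN/2 .
\]
The integral of $|\nabla H-X|$ over any unit ball is $O_N(b)$. By \eqref{half} on balls of a small radius $t$, the mass of $\Psi^2$ outside $B_{1/t}$ is therefore $O_N(t^2)$ once $b$ is small. So a subsequence of $\Psi$ converges in $L^2$. The limit is normalized and symmetric. It is orthogonal to the Gaussian ground state $\Psi_0$ and to the components of $\Psi_0\sum x_i$. By Fatou's lemma and the spectrum of the harmonic oscillator, $\liminf\lambda\ge2$.

\emph{Large $N$.} Solve $\cG G=F$. Take $h,\bar h,h'$ from Proposition \ref{prop:sym} and $F_*$ from Proposition \ref{prop:loc}. Let $\one$ be the indicator that $x_{-1}$ is good. As functions of $x_1$, put $m=hp_1$ and $e=m-\bar hq$. Then $\int m=0$. With $Z_2=1-k*q(x_2)$,
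\[
e=h'p_1+(Z_2^{-1}-1)\bar hq-Z_2^{-1}k(\cdot-x_2)\bar hq .
\]
We have $k^2\le(bg)^{2/(d-2)}$. If $q\le C\rho$, it follows that
\[
(k*q)^2\le k^2*q\le Cb^{2/(d-2)}(1+R)^{-2}.
\]
Integrate over $x_2$, whose conditional density is $\pi\le2q$, and use Proposition \ref{prop:sym}. Since $R^d\le N$, we get
\[
N(1+R)^2\,\E\Big[\one\int e^2/q\Big]\le C(1+R)^2/N+Cb^{2/(d-2)}\longrightarrow0 .
\]
When $q\le C\rho$, Schur's test and Cauchy--Schwarz bound both $\theta\|e\|_g^2$ and $|\int xe|^2$ by $C(1+R)^2\int e^2/q$. Put $z=\int xm$ and $\bar z=\int x\bar hq$. Proposition \ref{prop:sym} and \eqref{good} now give
\begin{equation}\label{dual}
N\E[\one\|m\|_*^2]\le1+o(1),\qquad N\E[\one|z-\bar z|^2]=o(1).
\end{equation}

In a good environment, apply Lemma \ref{lem:poles} to $f=F_*(\cdot,x_{-1})$ and put $v=\int\rho\nabla\tilde f$. In other environments $f=0$, and we set $\tilde f=0$ and $v=0$. Then
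\begin{gather*}
1+o(1)=\E[F_*\,\cG G]=N\E\int fm=N\E\int\tilde fm+o(1),\\
N\E\int|\nabla\tilde f|^2\rho\le\lambda+o(1),\qquad N\E|v-\E_1\nabla_1F_*|^2=o(1).
\end{gather*}
Pass to a subsequence along which $\lambda$, $\alpha^2=N\E[\one|z|^2]$ and $\nu^2=N\E|v|^2$ converge. Clearly $N\E[z\cdot v]\le\alpha\nu$.

Translation invariance gives a second bound. Since $\sum_i\nabla_iF=0$, symmetry implies $\E[\nabla_1F\cdot\nabla_2F]\le0$. Thus $N\E|(\nabla_1+\nabla_2)F|^2\le2\lambda$. The vector $\bar z$ depends on neither $x_1$ nor $x_2$, and $\nabla F_*$ vanishes a.e.\ where $\one=0$. Therefore
\[
N\E[z\cdot v]=\frac N2\E[\one\,\bar z\cdot(\nabla_1+\nabla_2)F_*]+o(1)\le\alpha\sqrt{\lambda/2}+o(1).
\]
Let $y=\min(\nu,\sqrt{\lambda/2})$. Apply Proposition \ref{prop:mf} in each good environment, and then use \eqref{dual} and Cauchy--Schwarz. In the limit,
\[
1\le\alpha y+\sqrt{(1-\delta_1)(\lambda-y^2)(1-\alpha^2)}\le\sqrt{(1-\delta_1)\lambda+\delta_1y^2}\le\sqrt{(1-\delta_1/2)\lambda}.\qedhere
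\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\lambda\le1$ be the gap of $\cE$. We show that $\lambda=(1+O(1/K))\Lambda$. This suffices, because $1/K=b^{21/A}$.

\emph{Lower bound.} Choose an eigenfunction $F$ for $\lambda$ that is either symmetric or orthogonal to all symmetric functions. In the first case $\lambda=1\ge\Lambda$ by (i). For the second case, Lemma \ref{lem:poles}, \eqref{good} and $\Lambda\le1$ show that in good environments
\[
\Var_iF_*\le(1+C/K)\Lambda^{-1}\,\E_i|\nabla_iF_*|^2 .
\]
In other environments $F_*$ vanishes. Proposition \ref{prop:label} gives $\Lambda\,\E F_*^2\le(1+C/K)\cE(F_*)$. Since $\Lambda\ge ce^{-\ell}$, the error $e^{-K}$ in Proposition \ref{prop:loc} is negligible. So $\lambda\ge(1-C/K)\Lambda$.

\emph{Upper bound.} Choose a bounded Lipschitz $f$ with $\int f\rho=0$, $\int f^2\rho=1$ and $\int|\nabla f|^2\rho\le(1+1/K)\Lambda$. Let $F=\zeta(S^1)f(x_1)$, where the cutoff $\zeta$ equals $1$ on $[0,3]$ and $0$ on $[4,\infty)$. Proposition \ref{prop:loc} for the constant eigenfunction gives $\mu(S^1\ge3)\le Ce^{-2K}$. By \eqref{good}, $\cE(F)\le(1+C/K)\Lambda+Ce^{-2K}$. By \eqref{good} and \eqref{holes}, applied to $f$ minus a constant, $\Var F\ge\E\Var_1F\ge1-C/K$.
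\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}(i) and (ii)]
Let $b>0$ be arbitrary and $m=\E|x_1|^2$. The identity $\E[X\cdot\nabla H]=dN$ and Jensen's inequality give
\[
m=d+\tfrac{d-2}2(N-1)b\,\E g(x_1-x_2)\ge c\,\theta\,m^{1-d/2}.
\]
A coordinate of $x_1$ has Rayleigh quotient $d/m\le C\theta^{-2/d}$. This proves the upper bound and the ``only if'' part.

If $\Theta_N$ is bounded, then \eqref{range} holds for large $N$. Theorem \ref{thm:main}(ii) and Lemma \ref{lem:w} give a uniform lower bound for these $N$. Each of the finitely many remaining gaps is positive.

Part (ii) follows from Theorem \ref{thm:main}(ii), from $R^2\Lambda\to\mathsf p_d$, and from $R^d\sim2^{d/2-1}(d-2)\Theta_N$.
\end{proof}

\appendix
\section{The labelled gap at fixed microscopic temperature}\label{app}

We prove Theorem \ref{thm:second}(iii) by adding a two-body corrector to the one-particle eigenfunctions. Here $b$ tends to a positive limit, so $\theta\asymp R^d\asymp N$. Constants may depend on this limit. We must show that the gap $\lambda$ of $\cE$ satisfies $\limsup R^2\lambda<\mathsf p_d$.

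In the variables $y_i=x_i/R$,
\[
H=NR^2\Big[\frac1{2N}\sum_i|y_i|^2+\frac{|\mathbb S^{d-1}|}{N^2}\sum_{i<j}g(y_i-y_j)\Big].
\]
When the prefactor is much larger than $N\log N$, as it is here, the empirical measure converges to the equilibrium measure \cite{CGZ}. So $y_1$ converges in law to the uniform measure on $B_1$.

Let $f_1,\dots,f_d$ be the first Neumann eigenfunctions of $B_1$, normalized for this measure and extended to functions in $C_c^\infty(\R^d)$. Their gradients at $0$ form a basis. Hence there are smooth compactly supported vector fields $e_k$ and a cutoff $\xi\ge0$, with $\xi(0)>0$, such that $\sum_k\nabla f_k\otimes e_k=\xi\,\mathrm{Id}$. For fixed $t,\eps>0$ put
\[
\Phi=\sum_{j\ge2}\nabla(g-g_t)(x_1-x_j),\qquad F_k=f_k(y_1)-\eps R^{-1}e_k(y_1)\cdot\Phi .
\]
Condition on $x_1$ and on at most one further particle. By \eqref{contact} and Lemma \ref{lem:dens} with $u=1$, any other particle has conditional density at most $CN^{-1}e^{-bg(\cdot-x_1)}$. Hence $\E[|\Phi|^2+|\nabla\Phi|^2]\le C_t$. The functions $F_k$ lie in the form domain, because the density vanishes to infinite order at collisions.

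Off collisions, $\operatorname{div}_1\Phi=\sum_{j\ge2}\eta_t(x_1-x_j)$. So $\Var F_k\to1$, and
\[
R^2\sum_k\cE(F_k)\le d\,\mathsf p_d-2\eps\,\E\Big[\xi(y_1)\sum_{j\ge2}\eta_t(x_1-x_j)\Big]+C_t\eps^2+o(1).
\]
A ball $B_{cR}$ on which $\xi(\cdot/R)\ge c$ contains on average at least $cN$ particles. Partition it into at most $CN/t^d$ cells of diameter at most $t/2$. By Cauchy--Schwarz, the expected number of ordered pairs of distinct particles sharing a cell is at least $cNt^d-N$. This is at least $N$ for a large fixed $t$. By exchangeability, the expectation in the last display is then at least $c_t>0$. Taking $\eps$ small gives $\limsup R^2\lambda<\mathsf p_d$. \qed

\end{document}
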